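\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}

\title{Searching a Sorted Table with Few Probes and Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of \emph{searching a sorted table} of $n$ keys from $\{0,\dots,U-1\}$ with the help of a small index, so that a query reads only $t$ cells of the table. Let $\lambda=\lg\lg(U/n)$. Looking up a stored key with one probe is monotone minimal perfect hashing, which is known to take $\Theta(n\lg\lambda)$ bits. That lower bound does not apply once a second probe is allowed.

We determine the trade-off between index size and probes. For all $t$ up to a constant fraction of $\lg\lambda$, the optimal index has $\Theta((n/t)\lg\lambda)$ bits for lookups, and $n\lambda/2^{\Theta(t)}$ bits for predecessor search with $t\ge2$. In particular, with a linear-size index both problems take $\Theta(\lg\lg\lg(U/n))$ probes. We also show that monotone minimal perfect hashing takes $n\lg\lambda\pm O(n)$ bits, which replaces the constant-factor gap in earlier work by an additive constant per key.
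\end{abstract}

\section{Introduction}
Searching a sorted table is among the oldest data structure problems. A set $S$ of $n$ keys from $[U]=\{0,\dots,U-1\}$ is stored in increasing order, one key per cell. A query $x$ \emph{succeeds} if it probes the cell holding the largest key that is at most $x$. In the \emph{lookup} problem, every query $x\in S$ must succeed. In the \emph{predecessor} problem, every query $x\ge\min S$ must succeed.

Binary search takes about $\lg n$ probes. When probes are expensive, for instance because the table is on disk, one keeps an \emph{index} of $s$ bits in fast memory. We let the query algorithm read the whole index and compute for free. It may then make $t$ adaptive probes to the table. Throughout the paper,
\[
U=n2^w,\qquad \lambda=\lg w=\lg\lg(U/n),
\]
where $w$ is an integer. We assume that $\lambda$ exceeds a sufficiently large constant and that $\lambda\le\sqrt n$. This covers universes up to doubly exponential size.

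An index for lookups with $t=1$ is a \emph{monotone minimal perfect hash function}. Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV09} introduced these functions in order to search a sorted table with $O(1)$ probes, and showed that $O(n\lg\lg\lg U)$ bits suffice. Assadi, Farach-Colton and Kuszmaul~\cite{AFK} proved this optimal for one probe, up to a constant factor. Kosolobov~\cite{Kos} extended the bound to small universes, in the form $\Theta(n\lg\lambda)$.

These lower bounds view an index as a colouring of the universe, in which each $x$ is coloured by the cell it probes. With two probes this view breaks down. The first probe returns an entire key, which is far more information than the index holds per key, and the next probe may depend on it. This information is known to be useful. For example, a blind trie~\cite{FG} solves predecessor search with two probes and $O(n\lambda)$ bits, although it stores no key. So the problem that motivated monotone hashing remains:

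\begin{question}
How large must an index be if a sorted table is to be searched with $O(1)$ probes, or more generally with $t$ probes?
\end{question}

Could $O(n)$ bits and three probes suffice? Is predecessor search really more expensive than lookup? As far as we know, no lower bound of $\omega(n)$ bits was known for either problem with $t\ge2$ in a polynomial universe.

\paragraph{Our Results.}
In Section~\ref{sec:lower} we prove that for $1\le t\le(\lg\lambda)/60$, an index needs
\[
\Omega\Big(\frac nt\lg\lambda\Big)\ \text{ bits for lookups}
\qquad\text{and}\qquad
\frac{n\lambda}{2^{O(t)}}\ \text{ bits for predecessor search.}
\]
Both bounds hold even if each query may fail with probability $1/3$. Thus, for any constant number of probes, monotone hashing is asymptotically optimal for lookups and the blind trie is asymptotically optimal for predecessors.

Section~\ref{sec:upper} gives matching upper bounds by combining known techniques. Together, the two sections show that there is a constant $C$ such that for every $Cn\le s\le n\lambda$, the optimal number of probes is
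\[
\Theta\Big(1+\frac{n\lg\lambda}{s}\Big)\ \text{ for lookups}
\qquad\text{and}\qquad
\Theta\Big(1+\lg\frac{n\lambda}{s}\Big)\ \text{ for predecessor search.}
\]
We do not determine the constants in these bounds, and we do not treat indexes of $o(n)$ bits.

For one probe we obtain a sharper result. Section~\ref{sec:one} shows that a monotone minimal perfect hash function needs
\[
n\lg\lambda-5n
\]
bits, and Section~\ref{sec:upper} shows that $n\lg\lambda+O(n)$ bits suffice.

We use an encoding argument similar to that of Goswami, Gr\o nlund, Larsen and Pagh~\cite{GGLP} for approximate range emptiness, which builds on the filter lower bound of Carter et al.~\cite{Carter}. Their decoder runs the query algorithm on candidate locations for a key, first coarsely and then level by level. The true location is never rejected, so a structure that rejects most false candidates gives a short encoding of the input and must be large.

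An index is not designed to reject anything. We show that it nevertheless acts as such a filter once most of the table is revealed to the decoder. Applying the encoding argument at each level of a random tree, we find that a small index rarely guides a \emph{non-key} to the cell of the key next to it. True keys are always guided correctly. The index therefore separates keys from non-keys, and one more application of the argument bounds its size.

\paragraph{Related Work on Indexes for Sorted Tables.}
Yao~\cite{Yao81} proved that binary search is optimal for a table without an index when the universe is large enough. Structures made of the raw data and an index are called \emph{systematic}~\cite{GM}. Trade-offs in which the index shrinks like $1/t$ are known for inverting permutations~\cite{Hellman,Yao90,MRRR} and for rank and select on strings~\cite{GOR}. The hardness there comes from the unknown order of the data, whereas our table is sorted.

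Indexes of $O(n\lg\lg U)$ bits with fast predecessor queries are given in~\cite{CFHK}. An $\Omega(n\lg\lg U)$ lower bound is known for weak prefix search~\cite{BBPV10}, but it concerns queries answered without access to the keys. The exact range emptiness structure of~\cite{GGLP} also uses a sorted list together with an index.

We borrow two further ideas. Choosing prefix lengths from nested random ranges appears in~\cite{AFK,Kos}, and it resembles round elimination for predecessor search~\cite{MNSW}. We make these choices independently at all nodes of a balanced tree, so that a probe into one subtree does not expose another. Revealing all but a random part of the input to the decoder is a standard step in lower bounds for function inversion~\cite{DTT}.

\section{Lower Bounds}
\label{sec:lower}
This section proves the trade-offs stated above. We allow the construction and query algorithms to share a random string, which is not counted in $s$. The bounds $s$ and $t$ are worst case.

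\begin{theorem}
\label{thm:lower}
Let $1\le t\le(\lg\lambda)/60$. Consider an index of $s$ bits with which each required query succeeds within $t$ probes with probability at least $2/3$. For the lookup problem, $s=\Omega((n/t)\lg\lambda)$. For the predecessor problem, $s>n\lambda/2^{50t}$.
\end{theorem}

We first put the encoding argument in a form that tolerates probes. We then describe the hard inputs and apply the argument to them one level at a time.

\paragraph{Encoding Argument.}
Let $T_1,\dots,T_N$ be finite random variables that are independent given a finite random variable $Z$. Let $M\in\{0,1\}^s$ be a function of $Z,T_1,\dots,T_N$. Independently of these, pick $V\in\{1,\dots,N\}$ uniformly, and pick a set $R$ that contains $V$ and contains each other element independently with probability $\rho$. The elements of $R$ are \emph{hidden}. The decoder's \emph{view} is
\[
\mathcal D=\big(V,R,Z,M,(T_u)_{u\notin R}\big).
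\]
A \emph{fresh copy} $T'$ is drawn from the distribution of $T_V$ given $(V,Z)$, using new randomness.

Suppose the decoder can list a set of candidates that often contains $T_V$ but rarely contains a fresh copy. Each hidden object that is on its list can then be described with fewer bits, and $M$ must pay for the total saving. The next lemma says this in terms of information.

\begin{lemma}
\label{lem:encode}
Let $F$ be a set determined by $\mathcal D$. If $\Pr[T_V\in F]=\gamma$ and $\Pr[T'\in F]\le\beta$, then
\[
s\ge\rho N\big(\gamma\lg(1/\beta)-1\big).
\]
\end{lemma}
\begin{proof}
For a fixed set $A$, write $Z_A=(Z,(T_u)_{u\notin A})$. The variables $(T_v)_{v\in A}$ are independent given $Z_A$, so
\[
s\ge I\big(M;(T_v)_{v\in A}\mid Z_A\big)\ge\sum_{v\in A}I(M;T_v\mid Z_A).
\]
Average this over a set $A$ that contains each element independently with probability $\rho$. The result is $s\ge\rho N\cdot I(M;T_V\mid V,R,Z_R)$. This mutual information equals the Kullback--Leibler divergence of the law of $(\mathcal D,T_V)$ from the law of $(\mathcal D,T')$. Testing membership in $F$ cannot increase the divergence. With $\beta'=\Pr[T'\in F]$, the divergence is therefore at least
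\[
\gamma\lg\frac{\gamma}{\beta'}+(1-\gamma)\lg\frac{1-\gamma}{1-\beta'}\ \ge\ \gamma\lg\frac1\beta-1.\qedhere
\]
\end{proof}

\paragraph{Hard Inputs.}
Fix a height $h\ge1$ with $2^h\le\lambda$, and positive integers $K_1,\dots,K_h$. Define
\[
\ell_0=0,\qquad \ell_i=K_i(1+\ell_{i-1}).
\]
We regard a string of $\ell_i$ bits as $K_i$ \emph{blocks} of $1+\ell_{i-1}$ bits. Since $1+\ell_i\le2K_i(1+\ell_{i-1})$, we have $\ell_h\le\prod_i(2K_i)$. Our parameters will always satisfy $\ell_h\le w$.

A \emph{random tree of height $i$} is a complete binary tree whose $2^i$ leaves are labelled with strings of at most $\ell_i$ bits. For $i=0$ the only label is empty. For $i\ge1$ the labels are generated as follows:
\begin{enumerate}
\item Choose $j\in\{1,\dots,K_i\}$ uniformly, and choose a uniformly random string $z$ of $j-1$ blocks.
\item Generate two independent random trees of height $i-1$, numbered $0$ and $1$.
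\item For $a\in\{0,1\}$, put the string $za$ in front of every label in tree $a$.
\end{enumerate}
The labels are prefix-free and increase from left to right. The two halves of the tree diverge at the start of block $j$, and the choices made further down concern only this block. To \emph{pad} a string means to append fresh uniformly random bits to it.

\begin{lemma}
\label{lem:uniform}
Take the label of a uniformly random leaf in a random tree of height $i$, and pad it to $\ell_i$ bits. The result is uniform on $\{0,1\}^{\ell_i}$.
\end{lemma}
\begin{proof}
The case $i=0$ is trivial. For $i\ge1$, condition on $j$. The string $z$ and the bit $a$ are uniform. The rest of block $j$ is uniform by induction, and the later blocks are padding. These parts are independent.
\end{proof}

To generate $S$, cut $[U]$ into $n$ \emph{subranges} of size $2^w$, and identify the elements of each subrange with $w$-bit strings. Assign independent random trees of height $h$ to the first $\lfloor n/2^h\rfloor$ subranges. Each leaf contributes one key, namely its label padded to $w$ bits. This gives $n'=2^h\lfloor n/2^h\rfloor\ge n/2$ keys. The remaining keys are the $n-n'$ largest elements of $[U]$. Each leaf has a fixed cell in the table, which does not depend on the random choices.

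For a function $\phi$ on strings of a fixed length and a shorter string $p$, we write $\phi(p)$ for the average of $\phi$ over all extensions of $p$. Revealing a uniform string one block at a time turns these averages into a martingale. The following standard fact shows that a random block has little effect on them.

\begin{lemma}
\label{lem:increments}
If $Y_0,\dots,Y_K$ is a martingale or a non-negative submartingale, then $\sum_{j=1}^K\E(Y_j-Y_{j-1})^2\le\E Y_K^2$.
\end{lemma}
\begin{proof}
In both cases $\E[Y_{j-1}(Y_j-Y_{j-1})]\ge0$. Hence $\E(Y_j-Y_{j-1})^2\le\E Y_j^2-\E Y_{j-1}^2$, and the sum telescopes.
\end{proof}

\paragraph{Decoy Queries.}
After $S$ and its index have been generated, choose one of the $n'$ leaves uniformly and pad its label to $w$ bits a second time. The resulting element $x$ of the leaf's subrange is a \emph{decoy}. Run the query algorithm on $x$, stopping it after at most $t$ probes. The decoy \emph{hits} if the cell of its leaf is probed. The next lemma makes no assumption about the correctness of the algorithm.

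\begin{lemma}
\label{lem:decoy}
Let $10t\le h\le(\lg\lambda)/6$, and set every $K_i$ to $K=2^{\lfloor\lambda/h\rfloor-2}$. For any deterministic index of $s\le n\lambda/2^{5h}$ bits and any deterministic query algorithm, a decoy hits with probability at most $2^{-0.3h}$.
\end{lemma}
\begin{proof}
Note that $h\ge10$, $\lambda\ge2^{6h}$ and $\ell_h\le(2K)^h\le w/2$. Put $\delta=2^{-h}$.

Let $v_i$ be the ancestor at height $i$ of the decoy's leaf. If the first probe to a cell below $v_i$ is the $q$-th probe of the query, set $W_i=2^{-q}$. If there is no such probe, set $W_i=0$. Then $W_h\le1/2$, and a hit implies $W_0\ge2^{-t}$.

Fix $i\in\{1,\dots,h\}$. Let $\sigma$ be $+1$ or $-1$ according as $v_{i-1}$ is the left or right child of $v_i$. Let $\psi$ be $+W_i$ or $-W_i$ according as the first probe below $v_i$ falls below its left or right child, with $\psi=0$ if there is no such probe. If that probe is on the side of the decoy, then $W_{i-1}=W_i$. Otherwise a later probe is needed, and $W_{i-1}\le W_i/2$. In all cases,
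\begin{equation}
\label{eq:step}
W_{i-1}\le\tfrac34W_i+\tfrac14\sigma\psi .
\end{equation}
We will show that the algorithm can hardly guess the side:
\begin{equation}
\label{eq:bias}
\E[\sigma\psi]\le3\delta .
\end{equation}

We set up Lemma~\ref{lem:encode} with one object for each of the $N=n'/2^i\ge n/2^{h+1}$ nodes of height $i$. Let $Z$ consist of the choices $(j,z)$ at all higher nodes. Let $T_v$ consist of the random tree rooted at $v$ and the keys below $v$. These objects are independent given $Z$. Let $M$ be the index, let $V=v_i$, and let $\rho=\delta/t$.

The view determines the contents of every cell that is not below a hidden node. For any query $y$, the decoder can therefore simulate the algorithm until it first asks for a hidden cell. If this is the $q$-th probe and the cell is below $V$, let $f(y)=\pm2^{-q}$, with the sign given by the side of the cell. In all other cases let $f(y)=0$. The function $f$ is determined by the view.

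We have $f(x)=\psi$ unless the real execution on $x$ probes below a hidden node other than $V$. Given $V$, that execution is independent of $R$. Hence
\begin{equation}
\label{eq:simulate}
\E[\sigma\psi]\le\E[\sigma f(x)]+t\rho=\E[\sigma f(x)]+\delta .
\end{equation}

For a possible value $T$ of $T_V$, let $b(T)$ be the expectation of $\sigma f(x)$ when $f$ is fixed and the decoy comes from a uniformly random leaf of $T$. Then $|b(T)|\le1$ and $\E[\sigma f(x)]=\E\, b(T_V)$. The decoder's candidates are
\[
F=\{T:|b(T)|>\delta\}.
\]

We bound the probability that a fresh copy $T'$ lies in $F$. Fix the view. It determines the subrange of $V$ and the prefix that the ancestors of $V$ put on its labels. Let $\phi$ be $f$ regarded as a function of the next $\ell_i$ bits, averaged over all later bits. Let $(j,z)$ be the choice at the root of $T'$. Within these $\ell_i$ bits, a decoy from $T'$ begins with $zay$, where $ay$ is block $j$ and $\sigma=(-1)^a$. Everything after $zay$ is padding. Since $\sigma$ is unbiased given $T'$,
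\[
b(T')=\E\big[\sigma\,(\phi(zay)-\phi(z))\ \big|\ T'\big].
\]
By Lemma~\ref{lem:uniform} at height $i-1$, the string $zay$ is uniform given $j$. Jensen's inequality and Lemma~\ref{lem:increments} now give
\[
\E\, b(T')^2\le\E\big(\phi(zay)-\phi(z)\big)^2\le1/K .
\]
By Markov's inequality, $\Pr[T'\in F]\le\beta$ for $\beta=1/(\delta^2K)$. Here
\[
\lg(1/\beta)\ge\lambda/h-3-2h\ge\lambda/(2h).
\]

Lemma~\ref{lem:encode} then shows that the true subtree is rarely a candidate:
\[
\Pr[T_V\in F]\le\frac{2h}{\lambda}\Big(\frac{s}{\rho N}+1\Big)\le\frac{4th}{2^{3h}}+\frac{2h}{\lambda}\le\delta .
\]
Thus $\E\, b(T_V)\le2\delta$. Together with~\eqref{eq:simulate}, this proves~\eqref{eq:bias}.

By~\eqref{eq:step} and~\eqref{eq:bias}, $\E W_{i-1}\le\frac34\E W_i+\frac34\delta$ for every $i$. Therefore
\[
\E W_0\le\tfrac12(3/4)^h+3\delta\le(3/4)^h .
\]
A hit has probability at most $2^t(3/4)^h$. This is at most $2^{-0.3h}$, because $t\le h/10$ and $\lg(4/3)>0.4$.
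\end{proof}

\paragraph{Analysis.}
We now prove Theorem~\ref{thm:lower}, using the inputs of Lemma~\ref{lem:decoy}.

For predecessor search, take $h=10t$. A decoy and the key of its leaf are independent paddings of the same label. So with probability at least $1/2$ the decoy is at least as large as that key, which is then its predecessor. Hence decoys hit with probability at least $1/3$, and we can fix the shared random string so that this remains true. If $s\le n\lambda/2^{50t}$, then Lemma~\ref{lem:decoy} bounds the same probability by $2^{-3t}\le1/8$, a contradiction.

For lookups, take $h=\lfloor(\lg\lambda)/6\rfloor\ge10t$. If $s>n\lambda/2^{5h}$, then $s>n\lambda^{1/6}$ and we are done. Otherwise, fix the random string so that the key of a uniformly random leaf is found with probability at least $2/3$ over the input and the leaf. By Lemma~\ref{lem:decoy}, a decoy hits with probability at most $\beta=2^{-0.3h}$.

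We apply Lemma~\ref{lem:encode} once more, now to the $N=n'$ leaves. Let $Z$ consist of all the labelled trees, let $T_v$ be the key of leaf $v$, and let $\rho=1/(2t)$. Let $F$ be the set of queries for which the first hidden cell probed is the cell of $V$. The decoder can compute $F$ from the view.

Whenever the lookup of $T_V$ succeeds, it avoids all other hidden cells with probability at least $1-t\rho=1/2$ over $R$. Hence $\Pr[T_V\in F]\ge1/3$. A fresh copy $T'$ is exactly a decoy, and it lies in $F$ only if it hits. So $\Pr[T'\in F]\le\beta$, and
\[
s\ge\frac{n'}{2t}\Big(\frac{0.3h}{3}-1\Big)=\Omega\Big(\frac nt\lg\lambda\Big).
\]
Theorem~\ref{thm:lower} follows.

\subsection{Extension to yes/no queries}
The lookup bound also holds for an always-correct algorithm that only decides whether $x\in S$, and need not probe the cell of $x$. In the last step above, add to $F$ the queries that are answered ``yes'' without a probe to any hidden cell. Then $\Pr[T_V\in F]\ge1/2$.

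A decoy in $F$ either hits or belongs to $S$. It belongs to $S$ only if its padding, which has at least $w/2$ bits, equals that of the key of its leaf. Hence $\Pr[T'\in F]\le2^{-0.3h}+2^{-w/2}\le2^{1-0.3h}$, and Lemma~\ref{lem:encode} again gives $s=\Omega((n/t)\lg\lambda)$. Exact range emptiness includes membership as a special case, so the bound applies to it too.

\subsection{A sharp bound for one probe}
\label{sec:one}
With one probe, the cell chosen depends only on the query and the index. This lets us show that every level of the tree costs a full bit per key, with a total loss of $O(1)$ bits per key.

\begin{theorem}
\label{thm:one}
An index with which every lookup succeeds in one probe has at least $n\lg\lambda-5n$ bits.
\end{theorem}

We use the random trees above with $K_i=16\cdot4^{2^i}$. The idea behind this choice is that naming the block in which a node splits should cost more than storing the side of each of its $2^i$ keys.

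\begin{lemma}
\label{lem:product}
Let $m=2^i$, and let $x_1,\dots,x_m$ be the labels of a random tree of height $i$, padded independently to $\ell_i$ bits. Let $\phi_1,\dots,\phi_m$ be non-negative functions on $\{0,1\}^{\ell_i}$ with sum $\Phi$, and let $X$ be uniform on $\{0,1\}^{\ell_i}$. Then
\[
\E\prod_{k=1}^m\phi_k(x_k)\le\frac{2^{m-1}}{m^m}\,\E\,\Phi(X)^m .
\]
\end{lemma}
\begin{proof}
For $i=0$ the two sides are equal. Let $i\ge1$, $r=m/2$ and $Q=\E\,\Phi(X)^m$. For $a\in\{0,1\}$, let $\Phi_a$ be the sum of the $\phi_k$ over the leaves of subtree $a$.

Condition on the choice $(j,z)$ at the root, and average over the padding after block $j$, which is independent for different leaves. Apply the induction hypothesis in each subtree to the functions $y\mapsto\phi_k(zay)$. Since the two subtrees are independent, we get
\begin{equation}
\label{eq:induct}
\E\prod_k\phi_k(x_k)\le\Big(\frac{2^{r-1}}{r^r}\Big)^2\E[A_0A_1]=\frac{2^{2m-2}}{m^m}\,\E[A_0A_1].
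\end{equation}
Here $A_a=\Phi_a(zay_a)^r$, where $y_0$ and $y_1$ are independent uniform strings of $\ell_{i-1}$ bits.

We compare $A_a$ with $B_a=\Phi_a(z)^r$. The AM--GM inequality gives $B_0B_1\le(\Phi(z)/2)^m$, so $\E[B_0B_1]\le2^{-m}Q$ by Jensen's inequality.

To bound the difference, fix $a$ and let $Y_d$ be the $r$-th power of $\Phi_a$ evaluated on the first $d$ blocks of $X$. The sequence $Y_0,\dots,Y_{K_i}$ is a non-negative submartingale with $\E Y_d^2\le Q$. The pair $(B_a,A_a)$ is distributed as $(Y_{j-1},Y_j)$ conditioned on block $j$ beginning with $a$. This event has probability $1/2$ and is independent of $Y_{j-1}$. Using Lemma~\ref{lem:increments} for the last bound, we have
\[
\E B_a^2\le Q,\qquad \E A_a^2\le2Q,\qquad \E(A_a-B_a)^2\le2Q/K_i .
\]
Now $A_0A_1-B_0B_1=(A_0-B_0)A_1+B_0(A_1-B_1)$. By Cauchy--Schwarz, its expectation is at most
\[
\sqrt{2Q/K_i}\,\big(\sqrt{2Q}+\sqrt Q\big)\le4Q/\sqrt{K_i}=2^{-m}Q .
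\]
Thus $\E[A_0A_1]\le2^{1-m}Q$. Substituting this in~\eqref{eq:induct} proves the lemma.
\end{proof}

\paragraph{Analysis.}
Let $m=2^h$ be the largest power of two that is at most $\lambda/7$. The trees fit in their subranges, because
\[
\lg\ell_h\le\sum_{i=1}^h(2^{i+1}+5)\le4m+5h\le7m\le\lambda .
\]
Fix the shared random string, a value $M$ of the index, and one of the subranges that hold a tree. For $y\in\{0,1\}^{\ell_h}$, let $\phi_k(y)$ be the fraction of $w$-bit extensions of $y$ in this subrange that $M$ sends to the cell of the $k$-th leaf. Each query probes one cell, so $\Phi\le1$. By Lemma~\ref{lem:product}, $M$ is correct on all keys of this tree with probability at most $(2/m)^m$.

The trees are independent, so $M$ is correct on $S$ with probability at most $(2/m)^{n'}$. Every $S$ has a correct index, and hence $2^s(2/m)^{n'}\ge1$. Using $m>\lambda/14$ and $m\lg\lambda\le\lambda^2/7\le n/7$, we conclude that
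\[
s\ge(n-m)(\lg\lambda-\lg28)\ge n\lg\lambda-5n .
\]
This proves Theorem~\ref{thm:one}.

\section{Upper Bounds}
\label{sec:upper}
We now match the lower bounds. The ingredients are known: sampling keys and fingerprinting a trie as in~\cite{BBPV09}, shortcuts on the cycles of a permutation~\cite{Hellman,MRRR,GOR}, and blind search~\cite{FG}. We give the details because we need the leading constant for $t=1$ and the dependence on $t$. As before, only table probes are counted.

\begin{theorem}
\label{thm:upper}
There are deterministic indexes of
\begin{enumerate}
\item $n\lg\lambda+O(n)$ bits for lookups with one probe;
\item $O(n+(n/t)\lg\lambda)$ bits for lookups with $t\ge2$ probes;
\item $O(n+n\lambda/2^t)$ bits for predecessor search with $t\ge2$ probes.
\end{enumerate}
\end{theorem}

We use the following fact~\cite{HT}. For any $k$ keys from a universe of size $u$, there is a function described by $O(k+\lg\lg u)$ bits that maps the keys bijectively onto $[k]$. Such a function is called a minimal perfect hash function.

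\subsection{Reduction to Buckets}
Store the number of keys in each of the $n$ subranges in unary, using $2n$ bits. For a parameter $B$, \emph{mark} every $B$-th key of each subrange. Cut the table at the subrange boundaries and just before each marked key. The pieces are called \emph{buckets}, and each has at most $B$ cells. The bucket of a key $x$ is determined by the number of marked keys in its subrange that are at most $x$.

For each subrange with a marked key, take the compacted binary trie of its marked keys and add a node for the empty string above the root. Store the shape of the trie and the length of the string at each node, but not the strings themselves. This takes $O(n\lambda/B)$ bits in total.

A query $x$ defines a root-to-leaf path in the trie, by following the bits of $x$ at the branching positions. Let $u$ be the last node on this path whose string is a prefix of $x$. If $u$ is a leaf, then $x$ is that marked key. Otherwise $x$ leaves the trie on the edge from $u$ to the next node $u'$ of the path. Among the marked keys, $x$ then lies immediately before or immediately after those below $u'$. So $u$ and one \emph{side bit} determine how many marked keys are at most $x$.

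\begin{lemma}
\label{lem:bucket}
For $B=\lceil\lambda\rceil$, there is an index of $O(n)$ bits that gives the bucket of every $x\in S$ without a probe.
\end{lemma}
\begin{proof}
The tries take $O(n)$ bits. Regard a string as a polynomial over the field of size $2^{\lceil3\lambda\rceil}\ge w^3$, and let its fingerprint be its value at a common random point. Distinct strings of the same length at most $w$ have equal fingerprints with probability at most $w^{-2}$. Storing the point and the fingerprint of every trie node takes $O(n)$ bits.

The query guesses that $u$ is the last node on its path whose fingerprint equals that of the prefix of $x$ of the same length. The path has at most $w+2$ nodes, so the guess is wrong with probability $O(1/w)$. Fix a point for which it is wrong on $O(n/w)$ keys.

A minimal perfect hash function for $S$ takes $O(n)$ bits and gives each key a slot. In the slot we store the side bit and a bit that says whether the guess is wrong. For the keys with wrong guesses, we list in slot order the true position of $u$ on the path. This list has $O(n\lambda/w)=O(n)$ bits.
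\end{proof}

\subsection{Searching the Buckets}
For one probe, also store in each slot the position of the key within its bucket. This adds $n\lceil\lg B\rceil=n\lg\lambda+O(n)$ bits, and proves the first part of Theorem~\ref{thm:upper}.

For $t\ge2$, merge consecutive buckets greedily into \emph{groups} of between $B$ and $2B$ cells, where the last group may be smaller. Within its group, a key is identified by its bucket and its last $w$ bits. These pairs come from a universe of size at most $2B\cdot2^w$. So $O(B)$ bits describe a function $g$ that maps the keys of the group bijectively onto its cells. Over all groups, this is $O(n)$ bits.

Let $\pi(c)$ be the image under $g$ of the key in cell $c$. Then $\pi$ is a permutation of the cells of the group, and it can be evaluated with one probe. The key $x$ is in cell $\pi^{-1}(g(x))$.

Put $d=\lfloor t/2\rfloor$. On every cycle of $\pi$ of length $L>t$, select $\lceil L/d\rceil$ cells so that consecutive selected cells are at most $d$ steps apart. For each selected cell, store a pointer to the previous selected cell on its cycle. A bit vector of the selected cells and the pointers take $O(n+(n/t)\lg\lambda)$ bits.

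A lookup starts at $g(x)$ and follows $\pi$ until it finds $x$. The first time it is at a selected cell, it takes the pointer back and continues from there. On a cycle of length at most $t$, this uses at most $t$ probes. On a longer cycle, it uses at most $d-1$ probes before taking the pointer and at most $d$ afterwards. This proves the second part of the theorem.

\paragraph{Extension to Predecessor Search.}
Take $B=2^{t-2}$ and store only the subrange counts and the tries, which is $O(n+n\lambda/2^t)$ bits. If the subrange of $x$ has a marked key, probe the one at the end of the path of $x$. The strings on the path are all prefixes of this key, so comparing it with $x$ reveals $u$ and the side bit.

If some marked key of the subrange is at most $x$, then the predecessor is in the bucket of the largest such key. Otherwise it is one of the at most $B-1$ keys of the subrange that precede all marked keys, or it is the last key before the subrange. In both cases at most $B$ consecutive cells remain. Binary search identifies the correct cell with $t-2$ probes, and one more probe reads it. The query uses at most $t$ probes in total, which proves the third part of the theorem.

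\end{document}
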